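\documentclass[12pt,reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Spin}{{\rm Spin}}

\begin{document}

\title{Failure of additivity under spin group symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that additivity already fails for the invariant states and the covariant channels of the spin representation, where the fusion rule is multiplicity-free. First, we give a $\Spin(2n+1)$-invariant state, in closed form, whose entanglement of formation is strictly subadditive on two copies and violates strong superadditivity by the asymptotically maximal factor $2$. The same holds for a fermionic Gaussian state. The main tool is a Khintchine inequality for Clifford generators whose constant is independent of the number of generators. Secondly, for the double cover of $S(O(n+1)\times O(n))$ we find two Clebsch-Gordan channels whose midpoint has strictly superadditive Holevo capacity. From it we obtain a single Clebsch-Gordan channel of a finite group with the same property. The proofs use neither random matrices nor free probability nor computer calculations.
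\end{abstract}

\maketitle

\section{Introduction}

Symmetry is one of the few general methods for evaluating entropic quantities in quantum information theory. Let a compact group act irreducibly on a Hilbert space $S$, and suppose that $S\otimes\bar S$ is multiplicity-free. Then the invariant states on $S\otimes\bar S$ form a simplex \cite{VW01}. Lee and Youn \cite{LY20} proved, in the generality of compact quantum groups of Kac type, that this simplex is also the set of covariant channels, and that its vertices are the \emph{Clebsch-Gordan channels} (shortly, CG-channels).

A large part of the interest in these objects comes from the additivity problem. For the entanglement of formation $E_F$ and the Holevo capacity $\chi$, it asks whether
$$E_F(\rho\otimes\rho)=2E_F(\rho)\quad\text{and}\quad\chi(\Phi\otimes\Phi)=2\chi(\Phi).$$
Vollbrecht and Werner \cite{VW01} used invariant states as a testing ground for such identities. Both identities fail in general, by the random construction of Hastings \cite{H09} and the equivalences of Shor \cite{S04}. Brannan and Collins \cite{BC18} then proposed representation theory as a source of deterministic examples, and the resulting CG-channels were studied further in \cite{BCLY20,Y21}. This produced highly entangled subspaces, but no violation.

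Since then the two themes have developed in different directions. For natural symmetric families there are additivity theorems: see \cite{K03} for depolarizing channels, \cite{F26} for isotropic states, \cite{QQ26} for qubit-qudit states and \cite{G26} for the bosonic Gaussian case. Deterministic counterexamples, on the other hand, have come from constructions designed for the purpose. These include derandomizations \cite{LW26,ZZCW26}, explicit channels \cite{SG26,CLW26} and examples in low dimension \cite{N26,L26}. As far as we know, it has remained open whether additivity can fail in the multiplicity-free simplex of a simple Lie group.

The aim of this paper is to show that it does fail, for a very familiar state. Let $\gamma_1,\dots,\gamma_m$ be Majorana operators on the spin representation $S$, and let $\rho$ be the Gibbs state on $S\otimes\bar S$ proportional to
$$\prod_{j=1}^m(1+f\,\gamma_j\otimes\bar\gamma_j),\qquad f=\frac{1}{\sqrt m\,\log m}.$$
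In Theorem \ref{thm-states} we determine $E_F(\rho)$ asymptotically and exhibit a pure state on two copies, with both marginals equal to $\rho$, whose entanglement is only $(1+o(1))E_F(\rho)$. Strong superadditivity would require at least $2E_F(\rho)$, while less than $E_F(\rho)$ is impossible. It follows that $E_F(\rho\otimes\rho)<2E_F(\rho)$.

We also obtain a violation for irreducibly covariant channels. Divide $2n+1$ Majorana operators into two blocks, and conjugate an $n$-qubit state by a uniformly random monomial having a prescribed degree in each block. This is a CG-channel. Theorem \ref{thm-channels} says that the midpoint $\Phi$ of two such channels satisfies
$$\chi(\Phi)=\frac{91}{4n}+O(n^{-3/2}),\qquad \frac12\chi(\Phi\otimes\Phi)\ge\frac{97}{4n}-O(n^{-3/2}).$$
Theorem \ref{thm-CG} then gives a single CG-channel violating additivity.

In both constructions the two-copy estimate uses a maximally entangled vector, an idea going back to \cite{WH02,HW08}. The one-copy estimates are where earlier arguments typically rely on concentration of measure or on freeness. Here they come from the anticommutation relations.

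Let us also indicate the limits of the results. They hold in sufficiently large dimension, and the absolute gaps are small. The group in Theorem \ref{thm-states} is connected and simple, the one in Theorem \ref{thm-channels} has two components, and the one in Theorem \ref{thm-CG} is finite. We do not decide additivity of $\chi$ for CG-channels of connected groups or of the quantum groups $O_N^+$.

The paper is arranged as follows. Section 2 recalls the entropic quantities and the spin representation. In Section 3 we prove the Khintchine inequality, which is applied to invariant states in Section 4. Section 5, which is independent of Sections 3 and 4, treats covariant channels. The last section contains two further examples, a CG-channel and a fermionic Gaussian state.

\section{Preliminaries}

\subsection{Entanglement of formation and Holevo capacity}

Hilbert spaces are finite dimensional and logarithms are natural. We write $H$ for the von Neumann entropy, $h$ for the binary entropy and $\tr$ for the normalized trace.

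We identify $S\otimes\bar S$ with $B(S)$, equipped with $\la X,Y\ra=\Tr(X^*Y)$ and $|X|=\la X,X\ra^{1/2}$. The Schmidt rank of $X$ is then its rank, and the entanglement of a unit vector is $E(X)=H(XX^*)$. Two copies of this bipartite system form $B(S)\otimes B(S)=B(S\otimes S)$. The \emph{entanglement of formation} of a state $\rho$ is
$$E_F(\rho)=\min\Big\{\sum_iq_iE(X_i):\ \rho=\sum_iq_i|X_i\ra\la X_i|,\ q_i>0,\ |X_i|=1\Big\}.$$
It is convex and does not increase under local operations.

For a channel $\Phi$ we put $H_{\min}(\Phi)=\min_xH(\Phi(xx^*))$, the minimum being over unit vectors. If $\Phi$ is covariant with respect to irreducible representations and has output dimension $d$, then its Holevo capacity is \cite{Ho02}
\begin{equation}\label{eq-Holevo}
\chi(\Phi)=\log d-H_{\min}(\Phi).
\end{equation}
The formula applies to $\Phi\otimes\Phi$ as well, by using the product group.

\subsection{Majorana operators}

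Let $n=\lfloor m/2\rfloor$, $S=(\Comp^2)^{\otimes n}$ and $d=2^n$. Let $\gamma_1,\dots,\gamma_m\in B(S)$ be the Jordan-Wigner matrices. They are self-adjoint and satisfy
$$\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{jk},\qquad\bar\gamma_j=\pm\gamma_j.$$
For $T\subseteq[m]=\{1,\dots,m\}$ let $\gamma_T$ be the product of the $\gamma_j$, $j\in T$, in increasing order. If $m$ is odd, then $\gamma_{[m]}$ is a scalar, and choosing one set from each complementary pair gives an orthogonal basis of $B(S)$. For instance, we may take the sets of even size.

Sums of squared expectations of Majorana monomials have been studied in \cite{HO22,ACKK24}. The following elementary bounds suffice for us.

\begin{lem}\label{lem-weights}
Let $x\in S$ be a unit vector.
\begin{enumerate}
\item If $u_1,\dots,u_r$ are anticommuting self-adjoint unitaries, then $\sum_j\la x,u_jx\ra^2\le1$, and $\sum_j|\la y,u_jx\ra|^2\le2$ for every unit vector $y$.
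\item For $\tau_1,\dots,\tau_m\ge0$ we have
$$\sum_{T\subseteq[m]}\Big(\prod_{j\in T}\tau_j\Big)|\la x,\gamma_Tx\ra|^2\le\sqrt2\prod_{j=1}^m(1+\tau_j^2)^{1/2}.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) The operator $\sum_ja_ju_j$ is unitary for every real unit vector $a$. Hence the real and the imaginary part of the vector $(\la y,u_jx\ra)_j$ both have norm at most $1$.

(2) If $|T|=t$, then $\gamma_T^*=(-1)^{t(t-1)/2}\gamma_T$, so that $i^t\la x,\gamma_Tx\ra^2=i^{t^2}|\la x,\gamma_Tx\ra|^2$. Thus the contributions of the even and of the odd sets $T$ are the real and the imaginary part of
$$\Big\la x\otimes x,\ \prod_j(1+i\tau_j\gamma_j\otimes\gamma_j)\,x\otimes x\Big\ra.$$
The $j$-th factor has norm $(1+\tau_j^2)^{1/2}$, which gives the claim.
\end{proof}

\subsection{The spin representation and its Clebsch-Gordan channels}\label{sec-spin}

A CG-channel is a channel having a Stinespring isometry that intertwines an irreducible representation with the tensor product of two irreducible representations \cite{BC18,LY20}. Suppose that the group acts irreducibly on $S$ and that $B(S)$ is multiplicity-free. By \cite[Theorems 4.5 and 4.6]{LY20}, the covariant channels on $B(S)$ then form a simplex whose vertices are the CG-channels. Their Choi matrices are multiples of the projections onto the irreducible components of $B(S)$.

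Let $m=2n+1$. The group $\Spin(m)$ acts irreducibly on $S$, and by conjugation it rotates the vector $(\gamma_1,\dots,\gamma_m)$ through $SO(m)$. Therefore
$$B(S)\cong\bigoplus_{t\ {\rm even}}\Lambda^t(\Comp^m),$$
which is a multiplicity-free decomposition.

We will also use the partition of $[m]$ into $I_1=\{1,\dots,n+1\}$ and $I_2=\{n+2,\dots,m\}$. The \emph{type} of $T$ is $(|T\cap I_1|,|T\cap I_2|)$. Let $G_n\subseteq\Spin(m)$ be the preimage of $S(O(n+1)\times O(n))$. It contains all $\gamma_j\gamma_k$, so it acts irreducibly on $S$, and
$$B(S)\cong\bigoplus_{t_1+t_2\ {\rm even}}\Lambda^{t_1}(\Comp^{n+1})\otimes\Lambda^{t_2}(\Comp^n).$$
The summands are irreducible and inequivalent for $O(n+1)\times O(n)$. They remain so for $G_n$, since $-1$ has determinant $-1$ and acts trivially on all of them. Hence the CG-channels of $G_n$ on $B(S)$ are
\begin{equation}\label{eq-CG}
\Phi_{k_1,k_2}(X)=\binom{n+1}{k_1}^{-1}\binom{n}{k_2}^{-1}\sum_{A\text{ of type }(k_1,k_2)}\gamma_AX\gamma_A^*,\qquad k_1+k_2\text{ even}.
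\end{equation}

\section{A Khintchine inequality for Clifford generators}

The essential feature of the next inequality is that the constant does not depend on $m$. The proof starts from a sign cancellation under the trace, familiar from Rosset's proof of the Amitsur-Levitzki identity \cite{R76}, and it estimates sums over pairings in the manner of \cite{B01}.

\begin{thm}\label{thm-Khintchine}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $m$, all $R$ and all self-adjoint $B_1,\dots,B_m\in M_R(\Comp)$,
$$\Big\|\sum_j\gamma_j\otimes B_j\Big\|\le C_\varepsilon R^\varepsilon\Big\|\sum_jB_j^2\Big\|^{1/2}.$$
\end{thm}

\begin{proof}
Put $D=\sum_j\gamma_j\otimes B_j$ and $\sigma=\|\sum_jB_j^2\|^{1/2}$, and assume $\|D\|=1$. Then $\sigma\le1$, since $\sum_jB_j^2=(\tr\otimes{\rm id})(D^2)$. The operator $D'=\sum_j\gamma_j\otimes B_j^t$ also has norm $1$. Indeed, it differs from $\bar D$ only by signs of the $\gamma_j$, and every change of signs is, up to a global sign, conjugation by a monomial.

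Take a unit eigenvector of $D$ with eigenvalue $\pm1$. Its Schmidt decomposition contains a product of unit vectors $x\otimes y$ with squared coefficient at least $1/R$. Let $\omega=\la x,\cdot\,x\ra\otimes\tr$ and $M_p=\omega(D^{2p})$. Then
\begin{equation}\label{eq-lower-moments}
1=M_0\ge M_1\ge M_2\ge\cdots\ge R^{-2}.
\end{equation}
We will show that high moments are smaller than any fixed power of $\sigma$.

Fix $p\ge1$. Let $\pi$ be a collection of disjoint pairs in $\{1,\dots,2p\}$, and let $\tau=(\tau_1,\dots,\tau_r)$ be an ordering of the unpaired points. Define
$$I(\pi,\tau)=\sum_j\la x,\gamma_{j(\tau_1)}\cdots\gamma_{j(\tau_r)}x\ra\ \tr(B_{j(1)}\cdots B_{j(2p)}),$$
where $j$ runs over the maps $\{1,\dots,2p\}\to[m]$ that are constant on each pair of $\pi$. Let $N_c$ be the maximum of $|I(\pi,\tau)|$ over all $(\pi,\tau)$ with $c$ pairs, and let $N_{p+1}=0$. If $\tau'$ arises from $\tau$ by exchanging two neighbours $a$ and $b$, then the anticommutation relation gives
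\begin{equation}\label{eq-swap}
I(\pi,\tau)+I(\pi,\tau')=2I\big(\pi\cup\{\{a,b\}\},\ \tau\setminus\{a,b\}\big).
\end{equation}

For $\pi=\emptyset$, both orderings $(1,\dots,2p)$ and $(2,\dots,2p,1)$ give $M_p$, by cyclicity of the trace. They differ by $2p-1$ exchanges. Since this number is odd, \eqref{eq-swap} yields
\begin{equation}\label{eq-first}
M_p\le(2p-1)N_1.
\end{equation}

Now let $\pi$ have $c\ge1$ pairs, and put $\ell=\lfloor(p-c)/(2c)\rfloor$. We claim that there is an ordering $\tau$ with
\begin{equation}\label{eq-good}
|I(\pi,\tau)|\le\sigma^{2c}M_\ell.
\end{equation}
The paired points cut the cycle $1,\dots,2p$ into at most $2c$ arcs, and one of them contains at least $2\ell$ unpaired points. After a cyclic relabelling we may assume that $1,\dots,2\ell$ are unpaired. Let $\Omega\in\Comp^R\otimes\Comp^R$ be the maximally entangled unit vector, so that $\la\Omega,(A\otimes C^t)\Omega\ra=\tr(AC)$, and put $\xi=x\otimes\Omega$. Let $D$ act on the first and second legs of $S\otimes\Comp^R\otimes\Comp^R$. On the first and third legs consider
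$$Z=\sum z_{2p}z_{2p-1}\cdots z_{2\ell+1}.$$
Here $z_a=D'$ if $a$ is unpaired, $z_a=1\otimes B_{j(a)}^t$ if $a$ is paired, and the sum is over the common values of $j$ on the $c$ pairs. Expanding, we find
$$\la D^\ell\xi,ZD^\ell\xi\ra=I(\pi,\tau),$$
where $\tau$ lists first $1,\dots,\ell$, then the unpaired points above $2\ell$ in decreasing order, and finally $\ell+1,\dots,2\ell$.

To estimate $Z$, give each pair its own auxiliary space $\Comp^m$. Replace the right-hand factor of the pair by the column operator $v\mapsto\sum_j(1\otimes B_j^t)v\otimes e_j$ and the left-hand factor by its adjoint. Every factor is understood to act as the identity on the other auxiliary spaces. This expresses $Z$ as a product of contractions and of $2c$ operators of norm $\sigma$. Since $\|D^\ell\xi\|^2=M_\ell$, we obtain \eqref{eq-good}.

Any two orderings differ by at most $2p^2$ exchanges, so \eqref{eq-swap} and \eqref{eq-good} give $N_c\le\sigma^{2c}M_\ell+4p^2N_{c+1}$. Together with \eqref{eq-first} this shows that
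\begin{equation}\label{eq-recursion}
M_p\le K_p\sum_{c=1}^p\sigma^{2c}M_{\lfloor(p-c)/(2c)\rfloor},
\end{equation}
where $K_p$ depends only on $p$.

Finally, put $p_0=0$ and $p_{k+1}=(2p_k+1)(k+1)$. We show by induction that $M_{p_k}\le K_k'\sigma^{2k}$, with $K_k'$ depending only on $k$. Apply \eqref{eq-recursion} with $p=p_{k+1}$. The terms with $c\le k$ are at most $\sigma^2M_{p_k}$, and the others are at most $\sigma^{2(k+1)}$, which completes the induction. By \eqref{eq-lower-moments} we get $1\le(K_k')^{1/(2k)}R^{1/k}\sigma$, and it remains to choose $k\ge1/\varepsilon$.
\end{proof}

\section{Invariant states and the entanglement of formation}

On the Hilbert space $B(S)$ consider the commuting self-adjoint unitaries $W_j$ and their sum,
$$W_jX=\gamma_jX\gamma_j,\qquad W=\sum_{j=1}^mW_j.$$
In tensor notation $W_j=\gamma_j\otimes\bar\gamma_j$. The operator $W$ is unchanged by rotations of the generators, so it commutes with the action of $\Spin(m)$. We first estimate $W$ on vectors of small Schmidt rank.

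\begin{lem}\label{lem-rank}
Let $X\in B(S)$ have rank at most $R$, where $R\ge1$. Then
\begin{enumerate}
\item $|\la X,WX\ra|\le\sqrt2\,C_\varepsilon R^{\frac12+\varepsilon}|X|^2$ for every $\varepsilon>0$;
\item $|WX|\le2\sqrt{m\log(3R)}\,|X|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $P$ be the projection onto $(\ker X)^\perp$ and $B_j=P\gamma_jP$. Then $\la X,WX\ra=\la X,\sum_j\gamma_jXB_j\ra$, which is an expectation of $\sum_j\gamma_j\otimes B_j^t$. Summing Lemma \ref{lem-weights}(1) over an orthonormal basis of the range of $P$, we get $\|\sum_jB_j^2\|\le2R$. Now apply Theorem \ref{thm-Khintchine}.

(2) Expand $e^{uW}=\prod_j(\cosh u+W_j\sinh u)$ for real $u$. For unit vectors $x$ and $y$, the Cauchy-Schwarz inequality and Lemma \ref{lem-weights}(2) give
\begin{align*}
\la xy^*,e^{uW}xy^*\ra&\le(\cosh u)^m\sum_T|\tanh u|^{|T|}\,|\la x,\gamma_Tx\ra|\,|\la y,\gamma_Ty\ra|\\
&\le\sqrt2\,(\cosh2u)^{m/2}\le\sqrt2\,e^{mu^2}.
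\end{align*}
If $|X|=1$, its singular values have sum at most $\sqrt R$. The triangle inequality then gives $|e^{uW/2}X|^2\le\sqrt2Re^{mu^2}$. Since $v\mapsto\cosh(u\sqrt v)$ is convex, we obtain
$$\cosh(u|WX|)\le\la X,\cosh(uW)X\ra\le\sqrt2Re^{mu^2}.$$
Thus $u|WX|\le\log(3R)+mu^2$, and we optimize over $u>0$.
\end{proof}

These bounds lead to a relation between the entanglement of a vector and the first two moments of $W$.

\begin{prop}\label{prop-moments}
Let $0<\eta<1$ and suppose that $L=(1-\eta)\log m\ge1$. Every unit vector $X\in B(S)$ satisfies
$$|\la X,WX\ra|\le2|WX|\sqrt{\frac{E(X)}{L}}+16\sqrt{\frac mL}\,E(X)+C'_\eta m^{\frac12-\frac\eta4},$$
where $C'_\eta$ depends only on $\eta$.
\end{prop}

\begin{proof}
We split the singular value decomposition as $X=X_0+X_1$, with $X_1=\sum_{l\ge0}Y_l$. The part $X_0$ carries the squared singular values $p\ge e^{-L}$, and $Y_l$ carries those with $2^lL<-\log p\le2^{l+1}L$. Writing $y_l=|Y_l|$, we have
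\begin{equation}\label{eq-tail}
|X_1|^2\le\sum_l2^ly_l^2\le E(X)/L.
\end{equation}
We estimate the three terms of
$$\la X,WX\ra=2\,{\rm Re}\la X_1,WX\ra-\la X_1,WX_1\ra+\la X_0,WX_0\ra.$$
The first is bounded by \eqref{eq-tail} and the Cauchy-Schwarz inequality. The third is bounded by Lemma \ref{lem-rank}(1) with $\varepsilon=\eta/4$, since $X_0$ has rank at most $m^{1-\eta}$.

For the second, note that $Y_l$ has rank at most $\exp(2^{l+1}L)$. Hence Lemma \ref{lem-rank}(2) gives $|WY_l|\le4\sqrt{mL}\,2^{l/2}y_l$. In $\la Y_k,WY_l\ra$ we let $W$ act on the vector with the smaller index, and get
$$|\la X_1,WX_1\ra|\le4\sqrt{mL}\Big(\sum_l2^{l/4}y_l\Big)^2\le16\sqrt{mL}\sum_l2^ly_l^2.$$
Another use of \eqref{eq-tail} finishes the proof.
\end{proof}

To pass from correlated copies to independent ones we use the argument of Pomeransky \cite{P03}, which we record for a single state.

\begin{lem}\label{lem-Pom}
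Let $\rho$ be a faithful state on $S\otimes\bar S$ with $E_F(\rho\otimes\rho)=2E_F(\rho)$. If $F\in B(S)\otimes B(S)$ is a unit vector with both marginals equal to $\rho$, then $E(F)\ge2E_F(\rho)$.
\end{lem}

\begin{proof}
Extend $E$ to all vectors, homogeneously of degree $2$. The extension is differentiable, because $t^2\log t^2$ is a $C^1$ function. Its derivative at a unit vector $X$ is $Y\mapsto2\,{\rm Re}\la Y,K(X)\ra$, where $K(X)=-(\log XX^*)X$.

Since $E_F$ is convex and $\rho$ is an interior point of the state space, there is a self-adjoint operator $\Lambda$ on $B(S)$ with $E(X)\ge\la X,\Lambda X\ra$ for all $X$ and $\Tr(\rho\Lambda)=E_F(\rho)$. Equality must hold at each vector $X_i$ of an optimal decomposition of $\rho$. Differentiating there, we get $\Lambda X_i=K(X_i)$.

Let $\Lambda'$ be such an operator for $\rho\otimes\rho$. By assumption the vectors $X_i\otimes X_j$ form an optimal decomposition of this state, so that
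$$\Lambda'(X_i\otimes X_j)=K(X_i\otimes X_j)=(\Lambda\otimes1+1\otimes\Lambda)(X_i\otimes X_j).$$
These vectors span the whole space. Therefore $\Lambda'=\Lambda\otimes1+1\otimes\Lambda$ and $E(F)\ge\la F,\Lambda'F\ra=2E_F(\rho)$.
\end{proof}

We can now state the first main result. For odd $m$ and $0<f<1$, the operator
\begin{equation}\label{eq-rho}
\rho=\frac{1}{d^2(1+f^m)}\prod_{j=1}^m(1+fW_j)
\end{equation}
is a multiple of $\exp({\rm artanh}(f)\,W)$, and hence is $\Spin(m)$-invariant. The eigenvalues computed below show that it is a faithful state.

\begin{thm}\label{thm-states}
Let $m\to\infty$ through odd integers, and let $\rho$ be the state \eqref{eq-rho} with $f=(\sqrt m\log m)^{-1}$. Then we have the following.
\begin{enumerate}
\item $\displaystyle E_F(\rho)=\frac{1+o(1)}{4\log m}$.
\item There is a unit vector $F\in B(S)\otimes B(S)$, with both marginals equal to $\rho$, such that $E(F)=(1+o(1))E_F(\rho)$.
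\item $E_F(\rho\otimes\rho)<2E_F(\rho)$ for all sufficiently large $m$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $a=\sqrt{(1+f)/2}$ and $b=\sqrt{(1-f)/2}$. For a set $T$ of even size, $W_j\gamma_T$ equals $-\gamma_T$ if $j\in T$ and $\gamma_T$ otherwise. So $\rho$ is diagonal in the orthonormal basis $\gamma_T/\sqrt d$, with eigenvalues
$$p_T=\frac{2\,a^{2(m-|T|)}\,b^{2|T|}}{1+f^m},$$
which sum to $1$. Define
$$F=\frac1d\sum_{|T|\ {\rm even}}\sqrt{p_T}\ \gamma_T\otimes\bar\gamma_T.$$
Since $\bar\gamma_T=\pm\gamma_T$, both marginals of $F$ are equal to $\rho$.

To compute $E(F)$ we regard $F$ as an operator on $S\otimes S$. The self-adjoint unitaries $Z_j=\gamma_j\otimes\bar\gamma_j$ commute. Their joint eigenvalues are the sign vectors $z\in\{\pm1\}^m$ with $\prod_jz_j=1$, each occurring once. Moreover,
$$F=\frac{1}{d\sqrt{2(1+f^m)}}\Big(\prod_j(a+bZ_j)+\prod_j(a-bZ_j)\Big).$$
Let $\mu$ be the law of $m$ independent signs, each equal to $-1$ with probability $q=(a-b)^2/2=(1-\sqrt{1-f^2})/2$. The squared singular values of $F$ are
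$$\frac{\big(\sqrt{\mu(z)}+\sqrt{\mu(-z)}\big)^2}{1+f^m}=\frac{\mu(z)+\mu(-z)+2^{1-m}f^m}{1+f^m}.$$
This is a mixture of an image of $\mu$ with the uniform distribution, the latter having weight $\theta=f^m/(1+f^m)$. Since $q=(1+o(1))f^2/4$, we obtain
\begin{equation}\label{eq-upper}
E_F(\rho)\le E(F)\le m\,h(q)+h(\theta)+\theta m\log2=\frac{1+o(1)}{4\log m}.
\end{equation}
The first inequality holds because discarding the second copy is a local operation.

For the lower bound we compute, for $j\ne k$,
$$\Tr(\rho W_j)=\frac{f+f^{m-1}}{1+f^m},\qquad\Tr(\rho W_jW_k)=\frac{f^2+f^{m-2}}{1+f^m}.$$
It follows that
\begin{equation}\label{eq-two-moments}
\Tr(\rho W)=(1+o(1))\frac{\sqrt m}{\log m},\qquad\Tr(\rho W^2)=(1+o(1))\,m.
\end{equation}
Fix $0<\eta<1$ and average Proposition \ref{prop-moments} over an optimal decomposition of $\rho$. By the Cauchy-Schwarz inequality,
$$\Tr(\rho W)\le2\sqrt{\frac{\Tr(\rho W^2)E_F(\rho)}{L}}+16\sqrt{\frac mL}\,E_F(\rho)+C'_\eta m^{\frac12-\frac\eta4}.$$
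In view of \eqref{eq-upper}, the last two terms are $o(\sqrt m/\log m)$. Hence \eqref{eq-two-moments} gives
$$E_F(\rho)\ge\frac{1-\eta-o(1)}{4\log m}.$$
As $\eta$ is arbitrary, this and \eqref{eq-upper} prove (1) and (2). Statement (3) follows from (2) and Lemma \ref{lem-Pom}.
\end{proof}

\begin{rem}
By (3), the entanglement cost $E_C(\rho)=\lim_tE_F(\rho^{\otimes t})/t$ is strictly smaller than $E_F(\rho)$. It is shown in \cite{C26} that, among states with prescribed pair marginals, the product state has the least entanglement cost. Combined with (2), this gives $E_C(\rho)\le(\frac12+o(1))E_F(\rho)$.
\end{rem}

\section{Covariant channels and the Holevo capacity}

In this section $s$ is a multiple of $4$, $n=s^2$ and $m=2n+1$. We write $m_1=n+1$ and $m_2=n$ for the sizes of the two blocks. With the notation of \eqref{eq-CG} we set
\begin{equation}\label{eq-Phi}
\Phi=\frac12\big(\Phi_{k_1,k_2}+\Phi_{k_1+1,k_2+1}\big),\qquad k_1=\frac{n-3s}{2},\quad k_2=\frac{n-2s}{2}.
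\end{equation}
This is the midpoint of an edge of the simplex of $G_n$-covariant channels. All implied constants below are absolute.

We use the basis of $B(S)$ formed by the $\gamma_T$ whose type satisfies $t_1\le n/2$. For $|A|$ even we have $\gamma_A\gamma_T\gamma_A^*=(-1)^{|A\cap T|}\gamma_T$. Thus $\gamma_T$ is an eigenvector of $\Phi$, and its eigenvalue $\lambda_{t_1t_2}$ depends only on the type. Put
$$\beta_{t_1t_2}=m_1h(t_1/m_1)+m_2h(t_2/m_2).$$

\begin{lem}\label{lem-eigen}
We have $\lambda_{10}=3/s+O(s^{-2})$, $\lambda_{01}=2/s+O(s^{-2})$ and
$$\lambda_{20}=8/s^2+O(s^{-3}),\quad\lambda_{11}=6/s^2+O(s^{-3}),\quad\lambda_{02}=3/s^2+O(s^{-3}).$$
Moreover,
\begin{equation}\label{eq-rest}
\sum_{t_1\le n/2,\ t_1+t_2\ge3}\lambda_{t_1t_2}^2\,e^{\beta_{t_1t_2}/2}=O(s^{-3}).
\end{equation}
\end{lem}

\begin{proof}
Let $\kappa_i(k,t)$ be the average of $(-1)^{|A\cap T|}$ over subsets $A,T\subseteq I_i$ of sizes $k$ and $t$. Then
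\begin{equation}\label{eq-lambda}
2\lambda_{t_1t_2}=\kappa_1(k_1,t_1)\kappa_2(k_2,t_2)+\kappa_1(k_1+1,t_1)\kappa_2(k_2+1,t_2).
\end{equation}
The $\kappa_i$ are normalized Krawtchouk polynomials. They satisfy $\kappa_i(k,0)=1$ and the standard identities
\begin{align}
(m_i-2k)\kappa_i(k,t)&=(m_i-t)\kappa_i(k,t+1)+t\kappa_i(k,t-1),\label{eq-K1}\\
\kappa_i(k,m_i-t)&=(-1)^k\kappa_i(k,t),\label{eq-K2}\\
\sum_k\binom{m_i}{k}\kappa_i(k,t)^2&=2^{m_i}\binom{m_i}{t}^{-1}.\label{eq-K3}
\end{align}
For $k\in\{k_i,k_i+1\}$ we have $m_i-2k=u_is+O(1)$, where $u_1=3$ and $u_2=2$. For bounded $t$, induction in \eqref{eq-K1} gives
\begin{equation}\label{eq-Hermite}
\kappa_i(k,t)=s^{-t}\big(P_t(u_i)+O(s^{-1})\big).
\end{equation}
Here $P_0=1$, $P_1=u$ and $P_{t+1}=uP_t-tP_{t-1}$ are the Hermite polynomials. Since $P_2=u^2-1$, the five stated values follow.

For \eqref{eq-rest} put $r_1=t_1$, $r_2=\min(t_2,n-t_2)$ and $r=r_1+r_2$. Suppose first that $\max(r_1,r_2)\ge14$. By Stirling's formula $2^{m_i}/\binom{m_i}{k}=O(s)$ for our values of $k$, and we always have $\binom{m_i}{t}\ge e^{m_ih(t/m_i)}/(m_i+1)$. So \eqref{eq-K3} gives $\lambda_{t_1t_2}^2=O(s^6)e^{-\beta_{t_1t_2}}$. As $\beta_{t_1t_2}\ge14\log(n/14)$, each such term of \eqref{eq-rest} is $O(s^{-8})$. There are $O(s^4)$ of them.

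Only boundedly many terms remain, and for these $e^{\beta_{t_1t_2}/2}=O(s^r)$. If $t_2=r_2$, then $r\ge3$ and $\lambda_{t_1t_2}=O(s^{-r})$ by \eqref{eq-Hermite}. If $t_2=n-r_2$, then by \eqref{eq-K2} and \eqref{eq-Hermite} the leading parts of the two summands in \eqref{eq-lambda} cancel. In this case $\lambda_{t_1t_2}=O(s^{-r-1})$, and $\lambda_{t_1t_2}=0$ when $r=0$. Thus every remaining term is $O(s^{-3})$.
\end{proof}

The next lemma reduces the output entropy to a sum of squares. We write $\|\cdot\|_p$ for the $L^p$-norm with respect to $\tr$.

\begin{lem}\label{lem-entropy}
Let $(1+Y)/N$ be a state on $\Comp^N$, and let $Y=Y_0+Y_1$. Then
$$\Big|\log N-H\Big(\frac{1+Y}{N}\Big)-\frac12\|Y\|_2^2\Big|\le2\|Y_0\|_4^2\,\|Y\|_2+2\|Y_1\|_2^2.$$
\end{lem}

\begin{proof}
Since $\tr Y=0$, we have $\log N-H((1+Y)/N)=\tr\,\varphi(Y)$ for $\varphi(y)=(1+y)\log(1+y)-y$. Put $g(y)=\min(|y|,1)$. The power series of $\varphi$ on $[-1,1]$ and the bounds $0\le\varphi(y)\le y^2$ show that $|\varphi(y)-y^2/2|\le y^2g(y)$ for $y\ge-1$. By H\"older's inequality,
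$$\tr(Y^2g(Y))\le2\|Y_0\,g(Y)^{1/2}\|_2^2+2\|Y_1\|_2^2\le2\|Y_0\|_4^2\|g(Y)\|_2+2\|Y_1\|_2^2.$$
Finally, $\|g(Y)\|_2\le\|Y\|_2$.
\end{proof}

\begin{thm}\label{thm-channels}
The irreducibly $G_n$-covariant channel \eqref{eq-Phi} satisfies
$$\chi(\Phi)=\frac{91}{4n}+O(n^{-3/2}),\qquad\chi(\Phi\otimes\Phi)\ge\frac{97}{2n}-O(n^{-3/2}).$$
In particular, $\chi(\Phi\otimes\Phi)>2\chi(\Phi)$ and $H_{\min}(\Phi\otimes\Phi)<2H_{\min}(\Phi)$ for all sufficiently large $s$.
\end{thm}

\begin{proof}
Let $x\in S$ be a unit vector and write $\Phi(xx^*)=(1+Y)/d$. Let $w_{t_1t_2}$ be the sum of $|\la x,\gamma_Tx\ra|^2$ over the sets of type $(t_1,t_2)$. The monomials of this type contribute $\lambda_{t_1t_2}^2w_{t_1t_2}$ to $\|Y\|_2^2$. We split $Y=Y_0+Y_1$, where $Y_0$ collects the types with $t_1+t_2\le2$.

Apply Lemma \ref{lem-weights}(2) with $\tau_j^2=t_i/(m_i-t_i)$ for $j\in I_i$, taking a limit if $t_i=m_i$. This gives $w_{t_1t_2}\le\sqrt2\,e^{\beta_{t_1t_2}/2}$, so that $\|Y_1\|_2^2=O(s^{-3})$ by \eqref{eq-rest}.

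Next apply Lemma \ref{lem-weights}(1) to the family $(\gamma_j)_j$ and, for each $j$, to the family $(i\gamma_j\gamma_k)_{k\ne j}$. Summing the latter bounds over $j\in I_1$ and over $j\in I_2$, we get
$$w_{10}+w_{01}\le1,\qquad2w_{20}+w_{11}\le n+1,\qquad2w_{02}+w_{11}\le n.$$
Hence Lemma \ref{lem-eigen} gives
\begin{align*}
\|Y_0\|_2^2&=\frac{9w_{10}+4w_{01}}{n}+\frac{64w_{20}+36w_{11}+9w_{02}}{n^2}+O(s^{-3})\\
&\le\frac9n+\frac{32(2w_{20}+w_{11})+\frac92(2w_{02}+w_{11})}{n^2}+O(s^{-3})\\
&\le\frac{91}{2n}+O(s^{-3}).
\end{align*}
This bound is attained, up to $O(s^{-3})$, by a joint eigenvector of $\gamma_1$ and of $i\gamma_{2l}\gamma_{2l+1}$, $1\le l\le n$. Indeed, such a vector has $w_{10}=1$ and $w_{20}=w_{02}=n/2$.

The linear part of $Y_0$ is a multiple of a unitary. After a rotation of the generators, its quadratic part takes the form $\sum_lc_l\,i\gamma_{2l}\gamma_{2l+1}$, which is a real linear combination of independent symmetric signs with respect to $\tr$. For such a combination $\|\cdot\|_4\le3^{1/4}\|\cdot\|_2$. Thus $\|Y_0\|_4=O(s^{-1})$, and Lemma \ref{lem-entropy} gives
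$$\log d-H(\Phi(xx^*))=\tfrac12\|Y_0\|_2^2+O(s^{-3}),$$
uniformly in $x$. The formula for $\chi(\Phi)$ now follows from \eqref{eq-Holevo}.

For two copies we use the maximally entangled state $d^{-2}\sum_T\gamma_T\otimes\bar\gamma_T$, the sum being over our basis. Its output is $(1+Y')/d^2$, where
$$Y'=\sum_{T\ne\emptyset}\lambda_{t_1t_2}^2\,\gamma_T\otimes\bar\gamma_T.$$
Let $Y_0'$ be the part with $|T|=1$ and $Y_1'=Y'-Y_0'$. Then
$$\|Y_0'\|_2^2=(n+1)\lambda_{10}^4+n\lambda_{01}^4=\frac{81+16}{n}+O(s^{-3}).$$
Any four of the signs $\gamma_j\otimes\bar\gamma_j$ are independent, so $\|Y_0'\|_4=O(s^{-1})$. The terms with $|T|=2$ contribute $O(s^{-4})$ to $\|Y_1'\|_2^2$. There are at most $e^{\beta_{t_1t_2}}$ sets of a given type, so the other terms contribute at most the square of the sum in \eqref{eq-rest}. By Lemma \ref{lem-entropy}, the output entropy is $2\log d-\frac{97}{2n}+O(s^{-3})$, and \eqref{eq-Holevo} completes the proof.
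\end{proof}

\begin{rem}
The use of two blocks can be explained as follows. For a block with parameter $u$, the maximally entangled input contributes $u^4/n$ to the squared norm. Two separate inputs contribute $(u^2-1)^2/n$ through quadratic monomials, and at most $2u^2/n$ through linear ones. Since the two blocks anticommute, the linear contribution can be collected in full from only one of them. The gap comes from the other block: $2^4-(2^2-1)^2=7$, which exceeds the loss of $1$ in the first block.
\end{rem}

\section{Further examples}

\subsection{A Clebsch-Gordan channel violating additivity}

The environment of $\Phi$ has two irreducible components. It can be made irreducible at the price of passing to a finite group, for which we no longer claim a multiplicity-free fusion rule.

\begin{thm}\label{thm-CG}
There are a finite group and a CG-channel $\Psi$ of this group such that $\chi(\Psi\otimes\Psi)>2\chi(\Psi)$ and $H_{\min}(\Psi\otimes\Psi)<2H_{\min}(\Psi)$.
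\end{thm}

\begin{proof}
Take $\Phi$ from Theorem \ref{thm-channels} with $s$ large, and write $\Phi(X)=\sum_{a=1}^Nq_a\gamma_{A_a}X\gamma_{A_a}^*$. Its Stinespring isometry $V_0x=\sum_a\sqrt{q_a}\,\gamma_{A_a}x\otimes e_a$ satisfies $V_0\gamma_j=(\gamma_j\otimes D_j)V_0$ for certain diagonal sign matrices $D_j$. Let $\mathcal P$ be the group of signed permutation matrices on $\Comp^N$ and let $\mathcal H=\ell^2(\mathcal P)\otimes S$. Define an isometry
$$V:\mathcal H\to\mathcal H\otimes\Comp^N,\qquad V(\delta_g\otimes x)=\delta_g\otimes(1\otimes g)V_0x,$$
and put $\Psi(X)=({\rm id}\otimes\Tr)(VXV^*)$. A direct check gives $VU=(U\otimes u)V$ for each of the following pairs $(U,u)$:
\begin{enumerate}
\item $U$ is the left translation by $g\in\mathcal P$ on $\ell^2(\mathcal P)$, and $u=g$;
\item $U$ is a diagonal sign matrix on $\ell^2(\mathcal P)$, and $u=1$;
\item $U(\delta_g\otimes x)=\delta_{gD_j}\otimes\gamma_jx$, and $u=1$.
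\end{enumerate}
All these are monomial matrices whose nonzero entries lie in $\{\pm1,\pm i\}$, so the pairs generate a finite group. It acts irreducibly on $\Comp^N$ by (1). It also acts irreducibly on $\mathcal H$, because the operators in (1) and (2) generate $B(\ell^2(\mathcal P))\otimes1$, and (3) then supplies each $1\otimes\gamma_j$. Hence $\Psi$ is a CG-channel.

The complementary channels are related by $\Psi^c(X)=\sum_gg\,\Phi^c(X_{gg})\,g^*$, where the $X_{gg}$ are the diagonal blocks of $X$. Complementary channels have the same minimum output entropy, so concavity of $H$ gives $H_{\min}(\Psi)\ge H_{\min}(\Phi)$. On $\delta_e\otimes S$ the channel $\Psi$ coincides with $\Phi$. Therefore
$$H_{\min}(\Psi\otimes\Psi)\le H_{\min}(\Phi\otimes\Phi)<2H_{\min}(\Phi)\le2H_{\min}(\Psi),$$
and \eqref{eq-Holevo} gives the statement on $\chi$.
\end{proof}

\subsection{Fermionic Gaussian states}

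Now let $m=2n$ be even, and let $P$ be the parity operator on $S$. The operators $\xi_j=\gamma_j\otimes P$ and $\zeta_j=1\otimes iP\bar\gamma_j$ are the Majorana operators of a system with $n$ fermionic modes for each party, and $W_j=-i\xi_j\zeta_j$. Thus
\begin{equation}\label{eq-Gauss}
\rho=2^{-m}\prod_{j=1}^m(1-if\xi_j\zeta_j)
\end{equation}
is a fermionic Gaussian state.

\begin{thm}
Let $m\to\infty$ through even integers and let $f=(\sqrt m\log m)^{-1}$. Then all three conclusions of Theorem \ref{thm-states} hold for the state \eqref{eq-Gauss}. In particular, the entanglement of formation is not additive on fermionic Gaussian states.
\end{thm}

\begin{proof}
Let $\gamma_j'$ be a self-adjoint unitary proportional to $\gamma_{[m]\setminus\{j\}}$. It anticommutes with $\gamma_j$ and commutes with the other generators. With $a$, $b$, $q$ and $\mu$ as in the proof of Theorem \ref{thm-states}, the products $\gamma_T'$, $T\subseteq[m]$, therefore form an orthogonal eigenbasis of $\rho$, with eigenvalues $a^{2(m-|T|)}b^{2|T|}$. Consequently
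$$F=\frac1d\prod_j\big(a+b\,\gamma_j'\otimes\bar\gamma_j'\big)$$
has both marginals equal to $\rho$. Its squared singular values are the numbers $\mu(z)$, $z\in\{\pm1\}^m$, so $E(F)=m\,h(q)$.

Moreover, $\Tr(\rho W)=mf$ and $\Tr(\rho W^2)=m+m(m-1)f^2$. Hence \eqref{eq-upper} and \eqref{eq-two-moments} hold. Proposition \ref{prop-moments} and Lemma \ref{lem-Pom} do not depend on the parity of $m$, so the rest of the proof is unchanged.
\end{proof}

\end{document}
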